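# D'Alembert's formula and averaging operators on networks with arbitrary edge lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz and Pankrashkin proved that the d'Alembert operators and the averaging operator of an equilateral network equal $\cos(\tau\sqrt L)$ and $\sin(\sqrt L)/\sqrt L$, under an extra summability condition on the conductances. They asked whether that condition is needed, and whether the averaging operator has an analogue for unequal edge lengths. We answer both questions. Allowing infinite degrees and arbitrarily short edges, we show that the d'Alembert operators are well defined exactly when $L$ is self-adjoint, and that they then equal $\cos(\tau\sqrt L)$. In this generality we prove a sum-over-walks formula, which may diverge absolutely but is always Cesàro summable. When the lengths are bounded below, we obtain explicit Markov averaging operators and a sharp positivity criterion. Without such a bound, we show that there may be no averaging operator at all.

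## 1. Previous results and what is new

Let $L$ be the Kirchhoff Laplacian of a network with conductances $c_e$, and let $\Phi(z)=\sin z/z$. The best previous results known to us are the following.

* Lenz and Pankrashkin [LP, Theorems 5 and 6] proved $C(\tau)=\cos(\tau\sqrt L)$ and $A=\Phi(\sqrt L)$. Here $C(\tau)$ are the d'Alembert operators and $A$ is the averaging operator of Cartwright and Woess [CW]. They assume that all edges have length $1$ and that $\sum_{e\ni v}\sqrt{c_e}<\infty$ at each vertex. For finite networks, d'Alembert formulas with unequal lengths are known; see [CF] and the references in [LP].
* Sum-over-walks formulas for the heat kernel are due to Roth [Ro] for finite graphs (see also [KPS]) and to Cattaneo [Ca] for equilateral graphs of bounded degree. Becker, Gregorio and Mugnolo [BGM] treat infinite graphs of bounded degree with lengths in a fixed interval $[\ell_*,\ell^*]\subset(0,\infty)$. Their calculus rests on absolute convergence and requires convolution kernels $k$ with $\sum_n3^n\|k\|_{L^1(n\ell_*,\infty)}<\infty$.
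* On locally finite graphs, self-adjointness of $L$ (the Gaffney Laplacian) is equivalent to $H^1_0=H^1$; see [KMN, KN].

We prove four theorems.

* **Theorem A** replaces both hypotheses of [LP] by a necessary and sufficient condition.
* **Theorem B** proves the walk formula whenever $L$ is self-adjoint, for every even $k\in L^1$. It needs no bounds on degrees or lengths, and no completeness.
* **Theorem C** computes the averaging operator for unequal lengths and decides when it is Markov, for radii up to twice the infimum of the edge lengths.
* **Theorem D** shows that no such operator need exist when there are arbitrarily short edges.

Some of the tools are classical. The scattering matrix on oriented edges goes back to [Ro, KS]. Damping a perturbation series and then removing the damping is an idea of Kato [Ka], although we use energy estimates in place of positivity. The link between positivity and complete monotonicity in §6 has a matrix precedent in [MW].

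## 2. Setting and results

Let $X$ be a countable connected graph with at least one edge and no loops or multiple edges. Let $E$ be its set of oriented edges. An edge $e$ has origin $o(e)$, terminus $t(e)$, reversal $\bar e$, length $\ell_e=\ell_{\bar e}\in(0,\infty)$ and conductance $c_e=c_{\bar e}>0$. Put $E_v=\{e:o(e)=v\}$. Our standing assumption is
$$\sum_{e\in E_v}c_e(1+\ell_e^{-1})<\infty\quad\text{for every vertex }v.\tag{H}$$
This is automatic for locally finite graphs. For equilateral graphs it is the basic assumption $\sum_{e\in E_v}c_e<\infty$ of [LP]. It makes the Kirchhoff sums converge. Write
$$m(v)=\sum_{e\in E_v}c_e,\qquad p_e=\frac{c_e}{m(o(e))},\qquad \ell_*=\inf_e\ell_e\ge0.$$
Points of the metric graph are written $(e,s)=(\bar e,\ell_e-s)$, and the measure is $dm=c_e\,ds$.

Let $\mathcal K$ be the Hilbert space of families $\psi=(\psi_e)_{e\in E}$ with
$$\|\psi\|^2=\tfrac12\sum_ec_e\int_0^{\ell_e}|\psi_e|^2<\infty.$$
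The involution $(J\psi)_e(s)=\psi_{\bar e}(\ell_e-s)$ has eigenspaces $\mathcal K_\pm$, and $\mathcal K_+=L^2(X)$. Put $\Pi=(1+J)/2$.

Let $\mathcal W=\{\psi\in\mathcal K:\psi'\in\mathcal K\}$, with edgewise derivatives and the graph norm. Let $H^1$ consist of those $F\in\mathcal W\cap\mathcal K_+$ for which $F_e(0)=:F(v)$ depends only on $v=o(e)$. Let $H^1_0$ be the closure in $H^1$ of the functions vanishing at all but finitely many vertices. As in [LP],
$$LF=-F'',\qquad \operatorname{dom}L=\Big\{F\in H^1:\ F''\in L^2(X),\ \sum_{e\in E_v}c_eF_e'(0)=0\ \text{for all }v\Big\}.$$

### The d'Alembert operators

Set $\sigma(e,f)=2p_f-\delta_{f,\bar e}$ if $o(f)=t(e)$, and $\sigma(e,f)=0$ otherwise. For a family $\Psi=(\Psi_e)$ of functions in $L^2_{\rm loc}[0,\infty)$ and $\tau\ge0$, define
$$\Psi^\tau_e(s)=\Psi_e(\tau+s),\qquad 0<s<\ell_e.$$
We call $\Psi$ an **extension** of $\psi\in\mathcal K$ if $\Psi^0=\psi$, the norms $\|\Psi^\tau\|$ are locally bounded in $\tau\ge0$, and
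$$\Psi_e(\ell_e+s)=\sum_f\sigma(e,f)\Psi_f(s)\quad\text{for all }e\text{ and a.e. }s>0.\tag{R}$$
The series converges by (5) below.

Given an extension $\tilde F$ of $F\in L^2(X)$, put $\tilde F_e(s)=\tilde F_{\bar e}(\ell_e-s)$ for $s<0$, and define
$$C(\tau)F(e,s)=\tfrac12\big(\tilde F_e(s+\tau)+\tilde F_e(s-\tau)\big).$$
Equivalently, $C(\tau)F=\Pi\tilde F^{|\tau|}$. For $\ell\equiv1$ these are the definitions of [LP]. If $\ell_*=0$, a wave may meet infinitely many vertices in finite time, so (R) cannot in general be solved step by step.

**Theorem A.** *Every $F\in L^2(X)$ has an extension. The following are equivalent:*

1. *$L$ is self-adjoint.*
2. *$H^1_0=H^1$.*
3. *Every $F\in L^2(X)$ has exactly one extension.*
4. *For all $F$ and $\tau$, the function $C(\tau)F$ does not depend on the extension.*

*These conditions hold whenever $\ell_*>0$. When they hold,*
$$C(\tau)=\cos(\tau\sqrt L)\quad(\tau\in\mathbb R),\qquad A_r:=\frac1r\int_0^rC(\tau)\,d\tau=\Phi(r\sqrt L)\quad(r>0).$$

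### Sums over walks

Let $x,y$ be points other than vertices. A *walk of order $n\ge1$* from $x$ to $y$ is a sequence $\gamma=(e_0,\dots,e_n)$ with $t(e_j)=o(e_{j+1})$, $x=(e_0,s)$ and $y=(e_n,s')$. Its length and amplitude are
$$|\gamma|=\ell_{e_0}+\dots+\ell_{e_{n-1}}+s'-s,\qquad \alpha(\gamma)=\prod_{j=0}^{n-1}\sigma(e_j,e_{j+1}).$$
If $x,y$ lie on one edge, the segment joining them is the only walk of order $0$, and it has amplitude $1$.

For even $k\in L^1(\mathbb R)$ put $\hat k(\omega)=\int_{\mathbb R}k(\tau)\cos(\omega\tau)\,d\tau$ and
$$K_n(x,y)=\frac1{c(y)}\sum_{\gamma:x\to y\text{ of order }n}\alpha(\gamma)\,k(|\gamma|).$$
Here $c(y)$ is the conductance of the edge containing $y$.

**Theorem B.** *Let $L$ be self-adjoint and let $k\in L^1(\mathbb R)$ be even. Each $K_n$ is the kernel of a bounded operator on $L^2(X)$, and*
$$\hat k(\sqrt L)=\lim_{N\to\infty}\sum_{n<N}\Big(1-\frac nN\Big)K_n\quad\text{strongly}.\tag{1}$$
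*If $k$ is a Schwartz function, the kernels in (1) converge at every pair of non-vertex points. The limit is continuous on each product of two open edges and is the kernel of $\hat k(\sqrt L)$.*

The choice $k=(2r)^{-1}1_{(-r,r)}$ gives a formula for $A_r$ on every network with self-adjoint $L$. The choice $k(\tau)=(4\pi t)^{-1/2}e^{-\tau^2/4t}$ gives Roth's formula for $e^{-tL}$ on every such network. The latter series can diverge absolutely (§7).

### Averaging operators

For $\rho\le\ell_*$ put
$$I_vF(\rho)=\sum_{f\in E_v}p_f\int_0^{\max(\rho,0)}F_f.$$
An integral operator is *Markov* if its kernel is nonnegative and has integral $1$ in the second variable.

**Theorem C.** *Suppose $\ell_*>0$.*

*(a) For $0<r\le\ell_*$,*
$$rA_rF(e,s)=I_{o(e)}F(r-s)+I_{t(e)}F(r+s-\ell_e)+\frac12\int_{|s-r|}^{\ell_e-|\ell_e-s-r|}F_e.\tag{2}$$

*(b) For $0<r\le2\ell_*$, the operator $A_r$ is Markov if and only if*
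$$p_e+p_{\bar e}\ge\tfrac12\quad\text{for every edge with }r/2<\ell_e<r.$$
*In particular, it is always Markov for $r\le\ell_*$.*

For $\ell\equiv1$ and $r=1$, the last term of (2) vanishes, and (2) is the definition of the Cartwright–Woess operator $A$. Hence **Theorems 5 and 6 of [LP] hold without the condition $\sum\sqrt{c_e}<\infty$.**

The threshold $\ell_*$ is sharp. On a regular graph of degree at least $5$ with $c\equiv\ell\equiv1$, the operator $A_r$ is Markov for $r\le1$ and for $r=2$, but for no $r\in(1,2)$.

An operator $T$ has *finite range* if there is $R$ such that $TF$ always vanishes outside the $R$-neighbourhood of $\operatorname{supp}F$. A *ray* is the network $[0,\infty)$ with vertices $0=x_0<x_1<\dots\to\infty$ and arbitrary conductances. On a ray, Lipschitz cutoffs give $H^1_0=H^1$, so $L$ is self-adjoint.

**Theorem D.** *Let $X$ be a ray on which $L$ has compact resolvent, for example the ray with $\ell_n=1/n$ and $c_n=2^n$. Then every bounded, positivity preserving operator of finite range that commutes with $L$ is a multiple of the identity.*

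## 3. Proof of Theorem A

Put $b_e=\min(1,\ell_e)$ and $\kappa(v)=\sum_{e\in E_v}c_e/b_e$, which is finite by (H). We use the elementary trace inequality
$$b_e|\psi_e(0)|^2\le2\|\psi_e\|^2_{H^1(0,\ell_e)}.$$
It shows that $H^1$ is closed in $\mathcal W$. With Cauchy–Schwarz, it also shows that $\sum_{e\in E_v}c_e\psi_e(0)$ converges absolutely for $\psi\in\mathcal W$.

Let $\theta_v$ be the function equal to $(1-s/b_e)_+$ on each $e\in E_v$ and to $0$ on edges not incident to $v$. By (H), $\theta_v\in H^1_0$.

Let $d_0,d_1:\mathcal K_+\to\mathcal K_-$ be differentiation on the domains $H^1_0$ and $H^1$, respectively. Both are closed and densely defined. Put
$$\mathcal N=\Big\{\omega\in\mathcal W\cap\mathcal K_-:\ \sum_{e\in E_v}c_e\omega_e(0)=0\text{ for all }v\Big\}.$$

**Lemma 1.** *We have $\operatorname{dom}d_0^*=\mathcal N$ and $d_0^*\omega=-\omega'$. Moreover, $\psi\in\mathcal W$ belongs to $H^1\oplus\mathcal N$ if and only if*
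$$\psi_e(\ell_e)=\sum_f\sigma(e,f)\psi_f(0)\quad\text{for all }e.$$

*Proof.* Let $F\in H^1$ vanish at all but finitely many vertices, and let $\omega\in\mathcal W\cap\mathcal K_-$. Integration by parts gives
$$\langle F',\omega\rangle+\langle F,\omega'\rangle=-\sum_vF(v)\sum_{e\in E_v}c_e\overline{\omega_e(0)}.$$
So $\mathcal N\subset\operatorname{dom}d_0^*$. Conversely, let $\omega\in\operatorname{dom}d_0^*$. Test functions supported inside edges show that $\omega\in\mathcal W$ and $d_0^*\omega=-\omega'$. Taking $F=\theta_v$ then gives $\omega\in\mathcal N$.

For the second claim, write $\psi=F+\omega$ with $F\in\mathcal K_+$ and $\omega\in\mathcal K_-$. For $f\in E_v$ we have $\psi_{\bar f}(\ell_f)=F_f(0)-\omega_f(0)$. The condition for $e=\bar f$ therefore reads
$$F_f(0)=\sum_{g\in E_v}p_g\big(F_g(0)+\omega_g(0)\big).$$
This holds for all $f\in E_v$ exactly when $F_f(0)$ is independent of $f$ and $\sum_gp_g\omega_g(0)=0$. ∎

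Thus $L=d_0^*d_1$, and $L$ extends both self-adjoint operators $L_j=d_j^*d_j$.

Let $D\psi=\psi'$ on $H^1\oplus\mathcal N$. The operators $D_j(F+\omega)=d_jF-d_j^*\omega$, for $j=0,1$, are skew-adjoint restrictions of $D$. They satisfy $JD_jJ=-D_j$, and $-D_j^2=L_j$ on $\mathcal K_+$. Hence
$$\Pi e^{\tau D_j}F=\tfrac12(e^{\tau D_j}+e^{-\tau D_j})F=\cos(\tau\sqrt{L_j})F,\qquad F\in\mathcal K_+.\tag{3}$$

For families on $[0,\infty)$ we use the Hilbert seminorms
$$|\Psi|_T^2=\tfrac12\sum_ec_eb_e\int_0^T|\Psi_e|^2.$$
Each $s\in[b_e,T]$ lies in $(\tau,\tau+\ell_e)$ for a set of $\tau\in[0,T]$ of measure at least $b_e$. Therefore
$$|\Psi|_T^2\le\|\Psi^0\|^2+\int_0^T\|\Psi^\tau\|^2\,d\tau.\tag{4}$$
Cauchy–Schwarz gives
$$\sum_{f\in E_v}c_f\|\Psi_f\|_{L^2(0,T)}\le\sqrt{2\kappa(v)}\,|\Psi|_T.\tag{5}$$
So the series in (R) converges absolutely in $L^2(0,T)$. Also, both sides of (R) pass to limits that are strong or weak with respect to all the seminorms $|\cdot|_T$.

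**Lemma 2.** *For $j=0,1$, each $\psi\in\mathcal K$ has an extension with $\Psi^\tau=e^{\tau D_j}\psi$ for all $\tau\ge0$.*

*Proof.* First let $\psi\in\operatorname{dom}D_j$. Then $u(\tau)=e^{\tau D_j}\psi$ is continuous in $\mathcal W$ and $C^1$ in $\mathcal K$. Each $u_e(\tau,s)$ is jointly continuous and solves $\partial_\tau u_e=\partial_su_e$. It therefore has the form $\Psi_e(\tau+s)$. By Lemma 1, the inclusion $u(\tau)\in\operatorname{dom}D$ gives (R).

For general $\psi$, approximate by elements of $\operatorname{dom}D_j$. By (4), their extensions are Cauchy in every $|\cdot|_T$, and the limit has the required properties. ∎

**Lemma 3.** *If $H_0^1=H^1$, each $\psi\in\mathcal K$ has only one extension.*

*Proof.* In this case $D=D_0=D_1$ is skew-adjoint. Let $\Psi$ be an extension of $0$. The map $\rho\mapsto\Psi^\rho$ is locally bounded and edgewise continuous, hence weakly continuous and locally Bochner integrable.

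Put $G_e(s)=\int_0^s\Psi_e$. Since $\Psi_e=0$ on $(0,\ell_e)$,
$$G^\tau=\int_0^\tau\Psi^\rho\,d\rho,\qquad (G^\tau)'=\Psi^\tau.$$
Integrating (R) over $(0,\tau)$ and applying Lemma 1 gives $G^\tau\in\operatorname{dom}D$. Thus, for a.e. $\tau$,
$$\frac d{d\tau}\|G^\tau\|^2=2\operatorname{Re}\langle DG^\tau,G^\tau\rangle=0.$$
Hence $G=0$ and $\Psi=0$. ∎

*Proof of Theorem A.* Existence is Lemma 2.

If $L$ is self-adjoint, then $L_0=L=L_1$, so the form domains $H^1_0$ and $H^1$ agree. Conversely, condition 2 gives $L=L_1$. So conditions 1 and 2 are equivalent.

Lemma 3 gives 2 ⇒ 3, and 3 ⇒ 4 is trivial. Under condition 4, Lemma 2 and (3) give
$$\cos(\tau\sqrt{L_0})=C(\tau)=\cos(\tau\sqrt{L_1}).$$
Integrating against $e^{-\tau}$ on $(0,\infty)$ yields $(1+L_0)^{-1}=(1+L_1)^{-1}$. This proves condition 2 and the formula for $C(\tau)$. The formula for $A_r$ follows by integration.

Finally suppose $\ell_*>0$. Put $b=\min(1,\ell_*)$ and let $F\in H^1$. The trace inequality gives $\sum_vm(v)|F(v)|^2<\infty$. At most two of the functions $\theta_v$ are nonzero on any edge, so for finite vertex sets $Z$,
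$$\Big\|\sum_{v\notin Z}F(v)\theta_v\Big\|_{\mathcal W}^2\le\frac4b\sum_{v\notin Z}m(v)|F(v)|^2.$$
The right side tends to $0$ as $Z$ exhausts the vertices. Since $F-\sum_{v\notin Z}F(v)\theta_v$ vanishes at all vertices outside $Z$, we get $F\in H^1_0$. ∎

## 4. Proof of Theorem B

The matrix $S=(\sigma(e,f))$ is unitary on $\ell^2(E,c/2)$. Indeed, for $f\in E_v$,
$$(S\xi)_{\bar f}=2\sum_{g\in E_v}p_g\xi_g-\xi_f.$$
So $S$ is the orthogonal reflection about the constants on each $E_v$, followed by edge reversal. Likewise, the matrix $(|\sigma(e,f)|)$ has operator norm and row sums at most $3$.

Let $\mathcal Y=L^2((0,\infty);\ell^2(E,c/2))$, and embed $\mathcal K$ in $\mathcal Y$ by setting $\psi_e=0$ beyond $\ell_e$. The formula
$$(Q\Psi)_e(s)=1_{\{s>\ell_e\}}\sum_f\sigma(e,f)\Psi_f(s-\ell_e)$$
defines an isometry of $\mathcal Y$. For $\psi\in\mathcal K$ and complex $|z|<1$, put
$$\Psi_z=\sum_{n\ge0}z^nQ^n\psi\in\mathcal Y.$$

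**Lemma 4.** *We have $\|\Psi_z^\tau\|\le\|\psi\|$ for all $|z|<1$ and $\tau\ge0$. If $L$ is self-adjoint, then $\Psi_z^\tau\to e^{\tau D}\psi$ in norm as $z\uparrow1$.*

*Proof.* The equation $\Psi_z=\psi+zQ\Psi_z$ says that $\Psi_z^0=\psi$ and that $\Psi_z$ satisfies (R) with $z\sigma$ in place of $\sigma$. On each edge write
$$\int_\tau^{\tau+\ell_e}=\int_0^{\ell_e}+\int_{\ell_e}^{\ell_e+\tau}-\int_0^\tau.$$
Summing over the edges and using the unitarity of $S$ gives
$$\|\Psi_z^\tau\|^2=\|\psi\|^2-(1-|z|^2)\int_0^\tau\|\Psi_z(s)\|^2_{\ell^2(E,c/2)}\,ds.$$
All terms are finite because $\Psi_z\in\mathcal Y$. This proves the bound.

By (4), $|\Psi_z|_T^2\le(1+T)\|\psi\|^2$. So every sequence $z\uparrow1$ has a subsequence along which $\Psi_z$ converges weakly, for all $T$, to some $\Psi$. This limit satisfies (R) and $\Psi^0=\psi$. Weak lower semicontinuity, applied on finite sets of edges, gives $\|\Psi^\tau\|\le\|\psi\|$.

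Hence $\Psi$ is an extension of $\psi$, and $\Psi^\tau=e^{\tau D}\psi$ by Lemmas 2 and 3. It follows that $\Psi_z^\tau\to e^{\tau D}\psi$ weakly on each edge and, by boundedness, weakly in $\mathcal K$. Since $\|\Psi_z^\tau\|\le\|\psi\|=\|e^{\tau D}\psi\|$, the convergence is in norm. ∎

The next lemma is a vector-valued form of a classical Tauberian theorem of Hardy and Littlewood.

**Lemma 5.** *Let $h(z)=\sum h_nz^n$ be bounded and holomorphic in the unit disc, with values in a Hilbert space. If $h(z)\to h_*$ as $z\uparrow1$, then $\sum_{n<N}(1-n/N)h_n\to h_*$.*

*Proof.* The functions $w\mapsto h(e^{-w/N})$ are uniformly bounded on $\operatorname{Re}w>0$ and tend to $h_*$ for real $w>0$. By Vitali's theorem, they tend to $h_*$ throughout the half-plane. Termwise integration gives
$$\sum_{n<N}\Big(1-\frac nN\Big)h_n=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}h(e^{-w/N})\,\frac{e^w}{w^2}\,dw.$$
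Dominated convergence finishes the proof. ∎

*Proof of (1).* Iterating the definition of $Q$ gives
$$(Q^n\psi)_e(\rho)=\sum_{\gamma=(e_0,\dots,e_n),\ e_0=e}\alpha(\gamma)\,\psi_{e_n}\big(\rho-\Lambda(\gamma)\big),\qquad \Lambda(\gamma)=\sum_{j<n}\ell_{e_j},\tag{6}$$
where each $\psi_f$ is zero outside $(0,\ell_f)$. Substituting (6) shows that the bounded operator
$$F\mapsto2\int_0^\infty k(\tau)\,\Pi(Q^nF)^\tau\,d\tau$$
has kernel $K_n$. Fubini's theorem applies because replacing $\sigma$ by $|\sigma|$ in $Q$ still gives a bounded operator on $\mathcal Y$.

Taking $\psi=F$, we obtain
$$\sum_nz^nK_nF=2\int_0^\infty k(\tau)\,\Pi\Psi_z^\tau\,d\tau.$$
By Lemma 4 and (3), this is bounded by $\|k\|_1\|F\|$ and tends to $\hat k(\sqrt L)F$ as $z\uparrow1$. Lemma 5 gives (1).

*Proof of pointwise convergence.* Let $k$ be a Schwartz function and fix oriented edges $e,f$. Let $\psi^{(1)},\psi^{(2)}\in\mathcal K$ have only an $f$-component, equal to $1/\ell_f$ and $u/\ell_f-1$, respectively, at $u\in(0,\ell_f)$. For every $C^1$ function $g$,
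$$g(0)=\int_0^{\ell_f}\big(g\,\psi_f^{(1)}+g'\psi_f^{(2)}\big).$$
Apply this to $g(u)=k(\Lambda(\gamma)+\xi+u)$, where $\xi=s'-s$. By (6),
$$\sum_{n\ge1}z^n\sum_{\substack{\gamma=(e_0,\dots,e_n)\\ e_0=e,\ e_n=f}}\alpha(\gamma)k(\Lambda(\gamma)+\xi)
=\int_{\ell_e}^\infty\Big(k(\rho+\xi)\Psi^{(1)}_{z,e}(\rho)+k'(\rho+\xi)\Psi^{(2)}_{z,e}(\rho)\Big)d\rho.$$

Split the integral into the intervals $(j\ell_e,(j+1)\ell_e)$. By Lemma 4 with $\tau=j\ell_e$, the restrictions of $\Psi^{(i)}_{z,e}$ to these intervals are bounded in $L^2$, uniformly in $j$ and $z$. Each restriction converges in $L^2$ as $z\uparrow1$. The corresponding $L^2$ norms of $k(\cdot+\xi)$ and $k'(\cdot+\xi)$ are summable in $j$, uniformly for bounded $\xi$.

Now add the four choices of orientation and the term $K_0$. On each product of two open edges, $\sum_nz^nK_n(x,y)$ is bounded uniformly in $z,x,y$. As $z\uparrow1$ it converges uniformly to a continuous function $K$. Testing against functions supported on single edges identifies $K$ as the kernel of $\hat k(\sqrt L)$. Lemma 5, applied at each $(x,y)$, completes the proof. ∎

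## 5. Proof of Theorem C

Let $\tilde F$ be the extension of $F$, and put
$$u_v(\rho)=\sum_{f\in E_v}p_f\int_0^{\max(\rho,0)}\tilde F_f.$$
Then $u_v(\rho)=I_vF(\rho)$ for $\rho\le\ell_*$.

Fix $e$, write $v=o(e)$, $w=t(e)$, $\ell=\ell_e$, and put $G(s)=\int_0^s\tilde F_e$ for $s\in\mathbb R$. Integrating (R) for $\bar e$ and for $e$ gives, for $\rho\ge0$,
$$G(\rho)-G(-\rho)=2u_v(\rho),\qquad G(\ell+\rho)-G(\ell-\rho)=2u_w(\rho).\tag{7}$$
By the definition of $A_r$,
$$rA_rF(e,s)=\tfrac12\big(G(s+r)-G(s-r)\big).\tag{8}$$

**(a)** By (7),
$$G(s-r)=G(|s-r|)-2u_v(r-s),$$
$$G(s+r)=G(\ell-|\ell-s-r|)+2u_w(r+s-\ell).$$
For $r\le\ell_*$, the arguments of $G$ on the right lie in $[0,\ell]$, and those of $u_v,u_w$ are at most $\ell_*$. So (8) becomes (2).

**(b)** A walk of order $n\ge1$ has length greater than $(n-1)\ell_*$. For $r\le2\ell_*$, Theorem B therefore shows that $A_r$ has kernel $K=K_0+K_1+K_2$, with $k=(2r)^{-1}1_{(-r,r)}$.

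For bounded $F$, the series $\sum_nQ^nF$ given by (6) has finitely many nonzero terms on each bounded interval, and it solves (R). For $F=1$ it equals $1$, by induction and the identity $\sum_f\sigma(e,f)=1$. Hence $\int K(x,y)\,dm(y)=1$. It remains to determine the sign of $K$.

*Points on different edges.* Let $F\ge0$ vanish on $e$, so that $G=0$ on $[0,\ell]$. Applying (7) twice gives, for $-\ell\le\rho\le2\ell$,
$$G(-\rho)=2u_w(\rho-\ell)-2u_v(\rho),\qquad G(\ell+\rho)=2u_w(\rho)-2u_v(\rho-\ell).$$
Consequently
$$rA_rF(e,s)=\big[u_v(r-s)-u_v(r+s-2\ell)\big]+\big[u_w(r+s-\ell)-u_w(r-s-\ell)\big].$$
Each bracket has the form $u_a(\beta)-u_a(\beta')$ for a vertex $a$, where
$$\beta'\le\beta\le2\ell_*,\qquad \beta+\beta'=2(r-\ell)\le2\ell_*.$$
In particular $\beta'\le\ell_*$.

If $\beta\le0$, the bracket vanishes. If $\beta>0$, then for every $f\in E_a$,
$$\int_0^\beta\tilde F_f\ \ge\ \int_0^{\min(\beta,\,2\ell_f-\beta)}F_f\ \ge\ \int_0^{\max(\beta',0)}F_f.$$
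The first inequality is an equality when $\beta\le\ell_f$. When $\beta>\ell_f$, (7) for the edge $f$ shows that the difference is $2I_{t(f)}F(\beta-\ell_f)\ge0$.

Summing with the weights $p_f$ shows that both brackets are nonnegative. So $K\ge0$ a.e. for points on different edges.

*Points on the same edge.* Let $x=(e,s)$, $y=(e,s')$, $p=p_e$ and $q=p_{\bar e}$. Since there are no loops or multiple edges, a walk of order at most $2$ from $x$ to $y$ uses only $e$ and $\bar e$. The walk of length $2\ell+|s-s'|$ is too long to contribute. The remaining four walks give
$$\begin{aligned}2rc_eK(x,y)={}&1_{\{|s-s'|<r\}}+(2p-1)1_{\{s+s'<r\}}+(2q-1)1_{\{2\ell-s-s'<r\}}\\&+(2p-1)(2q-1)1_{\{2\ell-|s-s'|<r\}}.\end{aligned}$$
Both $s+s'$ and $2\ell-s-s'$ lie between $|s-s'|$ and $2\ell-|s-s'|$. The possible values of the right side are therefore
$$0,\quad1,\quad2p,\quad2q,\quad2p+2q-1,\quad4pq.$$
Only $2p+2q-1$ can be negative. It occurs on the set
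$$\ell+|s+s'-\ell|<r\le2\ell-|s-s'|,$$
which has positive measure exactly when $\ell<r<2\ell$. This proves (b). ∎

## 6. Proof of Theorem D

Let $T$ be bounded and positivity preserving, with range at most $R$, and suppose $TL\subset LT$. By the finite range property, $T$ extends to a continuous, positivity preserving operator on $L^2_{\rm loc}[0,\infty)$.

Regard $c$ as a step function. A *$\lambda$-solution* is a solution of $-(cu')'=\lambda cu$ with $u$ and $cu'$ continuous. Let $\varphi_\lambda$ be the $\lambda$-solution with $\varphi_\lambda(0)=1$ and $\varphi_\lambda'(0)=0$.

The eigenvalues of $L$ are simple, and the corresponding real functions $\varphi_\lambda$ form an orthogonal basis. The operator $T$ is diagonal in this basis. Hence
$$\int(TF)G\,dm=\int F\,(TG)\,dm\tag{9}$$
for $F,G\in L^2(X)$. By finite range, (9) also holds for compactly supported $F$ and $G\in L^2_{\rm loc}$.

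**Step 1: $T\varphi_\lambda=g(\lambda)\varphi_\lambda$, where $g$ is entire and $|g(\lambda)|\le Ce^{C\sqrt{|\lambda|}}$.**

Take a smooth compactly supported cutoff $\chi$ that is constant near each vertex and equals $1$ on $[0,N]$, where $N>R$. Then $\chi\varphi_\lambda\in\operatorname{dom}L$, and
$$(L-\lambda)T(\chi\varphi_\lambda)=T(L-\lambda)(\chi\varphi_\lambda)=0\quad\text{on }[0,N-R).$$
Since $N$ is arbitrary, $T\varphi_\lambda$ is a $\lambda$-solution with zero derivative at $0$. So it equals $g(\lambda)\varphi_\lambda$, where $g(\lambda)=T(\chi\varphi_\lambda)(0)$ for one fixed $\chi$.

The functional $F\mapsto(TF)(0)$ is continuous in the graph norm of $L$. The map $\lambda\mapsto\chi\varphi_\lambda$ is entire in that norm. Its norm is at most $Ce^{C\sqrt{|\lambda|}}$, as one sees by solving the equation on the finitely many edges that meet $\operatorname{supp}\chi$. This proves the claim.

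**Step 2: $Tu=g(\lambda)u$ on $(R+1,\infty)$ for every $\lambda$-solution $u$.**

Let $\lambda\notin\mathbb R$. The Sturm–Liouville Green function of $L$ has the form $\varphi_\lambda(\min(x,y))\,\psi(\max(x,y))$, where $\psi$ is a $\lambda$-solution linearly independent of $\varphi_\lambda$.

Choose $F$ supported in $[0,1]$ with $\int F\varphi_\lambda\,dm=1$. Then $(L-\lambda)^{-1}F=\psi$ on $(1,\infty)$. By (9) and Step 1, on $(R+1,\infty)$ we have
$$T\psi=(L-\lambda)^{-1}TF=\Big(\int(TF)\varphi_\lambda\,dm\Big)\psi=g(\lambda)\psi.$$
Since $\varphi_\lambda$ and $\psi$ span the $\lambda$-solutions, the claim holds for nonreal $\lambda$. It extends to real $\lambda$ by continuity, keeping the Cauchy data fixed.

**Step 3: $g$ is completely monotone on $(0,\infty)$.**

Fix $\Lambda>0$. The function $\varphi_\Lambda$ has finitely many zeros. Otherwise its restrictions to nodal intervals would span an infinite-dimensional subspace of $H^1$ on which $\|F'\|^2=\Lambda\|F\|^2$. This is impossible when the resolvent is compact.

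So $h=\pm\varphi_\Lambda$ is strictly positive on some $[a,\infty)$. Fix $x>a+R+2$. Let $u_\lambda$ be the $\lambda$-solution with the same Cauchy data as $h$ at $x$. The quotient $w=u_\lambda/h$ satisfies
$$(ch^2w')'=(\Lambda-\lambda)ch^2w.$$
Volterra iteration gives the expansion
$$u_\lambda=h\sum_{n\ge0}(\Lambda-\lambda)^nw_n,$$
locally uniformly on $[a,\infty)$, where $w_0=1$ and
$$w_{n+1}(y)=\int_x^y\frac1{c(t)h(t)^2}\int_x^tc(s)h(s)^2w_n(s)\,ds\,dt.$$
Each $w_n$ is continuous and nonnegative on both sides of $x$, and $w_n(x)=0$ for $n\ge1$.

Write $g(\lambda)=\sum_ng_n(\Lambda-\lambda)^n$. Comparing coefficients in Step 2 gives
$$\sum_{j=0}^ng_j\,hw_{n-j}=T\big(1_{[a,\infty)}hw_n\big)\ge0\quad\text{a.e. on }(x-1,x+1).$$
The left side is continuous, and its value at $x$ is $g_nh(x)$. Hence $g_n\ge0$, that is, $(-1)^ng^{(n)}(\Lambda)\ge0$ for all $n$.

**Step 4: $g$ is constant.**

By Bernstein's theorem, there is a positive measure $\mu$ on $[0,\infty)$ with $g(\lambda)=\int e^{-\lambda t}\,d\mu(t)$ for $\lambda>0$. Since $g$ is entire, its Taylor series at $1$ and monotone convergence give
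$$g(1-\xi)=\int e^{(\xi-1)t}\,d\mu(t)\qquad(\xi>0).$$
The growth bound of Step 1 forces $\mu((0,\infty))=0$. So $g$ is constant, and $T$ acts by this constant on the eigenbasis of $L$. ∎

## 7. An example

Consider the ray whose $n$-th edge $[x_{n-1},x_n]$ has length $1/n$ and conductance $2^n$.

**The resolvent is compact.** Let $\eta$ be piecewise linear with $\eta(x_n)=2^n$. On the $n$-th edge, $0<\eta\le c$ and $\eta'=nc/2$. For compactly supported $F\in H^1$, integration by parts gives
$$\sum_n\frac n2\int_{x_{n-1}}^{x_n}|F|^2\,dm=\int\eta'|F|^2\,dx\le2\|F\|\,\|F'\|.$$
By density, the inequality holds on all of $H^1$. So bounded subsets of $H^1$ have uniformly small tails in $L^2(X)$, and the embedding $H^1\subset L^2(X)$ is compact. This verifies the example in Theorem D.

**Roth's series diverges absolutely.** At each vertex $x_n$ with $n\ge1$, the transmission amplitude is $4/3$ outwards and $2/3$ inwards. Both reflection amplitudes have modulus $1/3$.

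Let $N>5$. Starting on the outward $N$-th edge, consider the loop that advances $j$ edges, reflects, retreats $i+j$ edges, reflects, and advances $i$ edges. For $0\le i,j\le4$, these loops have length at most $18/(N-4)$. Their total absolute amplitude is
$$\frac19\Big(\sum_{j=0}^4(8/9)^j\Big)^2>1.7.$$

Fix $x,y$ in the first edge. Consider the walks that go straight out to edge $N$, perform $N$ such loops, reflect, and return straight to $y$. These walks are distinct and have length at most $2\log N+O(1)$. Their total absolute amplitude is at least
$$\tfrac13(8/9)^{N-1}(1.7)^N\ge\tfrac13(3/2)^N.$$
Letting $N\to\infty$ gives
$$\sum_{\gamma:x\to y}|\alpha(\gamma)|\,e^{-|\gamma|^2/4t}=\infty\quad\text{for every }t>0.$$
Thus arguments based on absolute convergence fail even on a complete network with degrees at most $2$. By Theorem B, the Cesàro sum of the series still equals the heat kernel.

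## References

[BGM] S. Becker, F. Gregorio, D. Mugnolo, *Schrödinger and polyharmonic operators on infinite graphs: parabolic well-posedness and p-independence of spectra*, arXiv:2003.12031.

[Ca] C. Cattaneo, *The spread of the potential on a weighted graph*, Rend. Sem. Mat. Univ. Pol. Torino 57 (1999).

[CF] C. Cattaneo, L. Fontana, *D'Alembert formula on finite one-dimensional networks*, J. Math. Anal. Appl. 284 (2003).

[CW] D. I. Cartwright, W. Woess, *The spectrum of the averaging operator on a network (metric graph)*, arXiv:math/0509595.

[Ka] T. Kato, *On the semi-groups generated by Kolmogoroff's differential equations*, J. Math. Soc. Japan 6 (1954).

[KMN] A. Kostenko, D. Mugnolo, N. Nicolussi, *Self-adjoint and Markovian extensions of infinite quantum graphs*, arXiv:1911.04735.

[KN] A. Kostenko, N. Nicolussi, *A note on the Gaffney Laplacian on infinite metric graphs*, arXiv:2108.08185.

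[KPS] V. Kostrykin, J. Potthoff, R. Schrader, *Heat kernels on metric graphs and a trace formula*, arXiv:math-ph/0701009.

[KS] T. Kottos, U. Smilansky, *Periodic orbit theory and spectral statistics for quantum graphs*, Ann. Physics 274 (1999).

[LP] D. Lenz, K. Pankrashkin, *New relations between discrete and continuous transition operators on (metric) graphs*, arXiv:1305.7491.

[MW] C. A. Micchelli, R. A. Willoughby, *On functions which preserve the class of Stieltjes matrices*, Linear Algebra Appl. 23 (1979).

[Ro] J.-P. Roth, *Le spectre du laplacien sur un graphe*, Lecture Notes in Math. 1096, Springer, 1984.
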